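\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\om}{\Omega}
\newcommand{\der}{\partial}
\newcommand{\nabhat}{\widehat{\nabla}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Cracks in elastic bodies]{Determination of cracks in an elastic body from finitely many boundary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two static boundary measurements determine any finite collection of smooth traction-free cracks and cavities in a planar, homogeneous, isotropic elastic body. The number and the shapes of the cracks are unknown, and the two loads can be taken to be uniform shears. This is the counterpart for elasticity of the theorems of Friedman and Vogelius, Alessandrini and Diaz Valenzuela, and Kim and Seo for conductors. For almost every anisotropic tensor the same conclusion holds with a number of loads bounded by an absolute constant. In any dimension $d$, and for any real analytic anisotropic tensor, $d$ loads determine all defects whose complement has trivial first homology; in space this covers any finite family of curved disc-like cracks. The proofs use no maximum principle. They consist in showing that the stress fields have no common traction-free curve or surface.
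\end{abstract}

\maketitle

\section{Introduction}

Let $\om\subset\RR^d$, $d\geq2$, be an elastic body with elasticity tensor $\CC$, and let $\Sigma\subset\om$ be a compact set made of cracks and cavities. A traction $\psi$ applied on $\der\om$ produces a displacement $u$ which solves
\begin{equation}\label{direct}
\left\{\begin{array}{rcll}
\dive(\CC\nabhat u)&=&0&\mbox{in }\om\setminus\Sigma,\\
(\CC\nabhat u)n&=&0&\mbox{on each face of }\Sigma,\\
(\CC\nabhat u)\nu&=&\psi&\mbox{on }\der\om.
\end{array}\right.
\end{equation}
We ask whether finitely many loads, chosen without any knowledge of $\Sigma$, determine $\Sigma$ through the resulting displacements on a part of $\der\om$.

The detection of such defects is a principal motivation for small volume expansions. Beretta, Bonnetier, Francini and Mazzucato \cite{BBFM} computed the leading effect on $u|_{\der\om}$ of a small anisotropic inclusion, and in particular of a thin layer around a curve. In the isotropic case, this leading term determines the curve stably when the curve is known to be a segment \cite{BFV}. Here we treat layers which carry no stress, with the exact data and with no restriction to straight shapes.

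For planar conductors the question has a classical answer. Friedman and Vogelius \cite{FV} showed that two currents determine one crack. After the work of Bryan and Vogelius \cite{BV}, it was proved in \cite{AD} and \cite{KS} that two currents determine any finite number of cracks. Three-dimensional conductors are studied in \cite{ADB}, and related problems with finite data are discussed in \cite{A}. In elasticity, one measurement determines a cavity \cite{MR}, and cracks can be recovered from infinitely many measurements \cite{NUW}. The results for cracks and finitely many measurements that we know of require the crack to be flat \cite{ABB,II} or to reach the outer boundary \cite{BBJ}.

We show that \emph{two loads determine any finite collection of smooth interior cracks and cavities in a planar isotropic body}, and that finitely many loads do so in almost every planar anisotropic body (Theorem \ref{planar}). Under a topological condition on $\Sigma$, we also show that $d$ loads suffice in any dimension and for any anisotropy (Theorem \ref{general}).

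The difficulty is that a crack is invisible if it lies along a curve on which the traction already vanishes. In a planar conductor, two suitable currents produce fields which are independent at every point, so that no curve is invisible to both. This rests on the maximum principle, which the system of elasticity lacks. We follow an invisible curve by analytic continuation instead. It cannot reach $\der\om$ and it cannot close up, so it has to end on another crack. Most of the work goes into excluding this. A transversal contact forces arithmetic relations between the angle of contact and the orders of vanishing of the fields, and these cannot hold for all the loads. A tangential contact at a tip is more delicate, because the opening of the crack might vanish there to infinite order. We treat it by following the complexification of the curve around the tip.

Section 2 contains the assumptions and the statements. In Section 3 we reduce uniqueness to the absence of traction-free hypersurfaces and prove Theorem \ref{general}. Section 4 describes the Airy stress function near a crack, and Section 5 completes the proof of Theorem \ref{planar}. A unique continuation lemma is proved in the appendix.

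\section{Notations, assumptions and main results}

Throughout, $\om$ is a bounded $C^\infty$ domain with connected boundary and outer normal $\nu$, and $\Gamma$ is a nonempty open subset of $\der\om$. We write $\nabhat u=(\nabla u+\nabla u^T)/2$. The tensor $\CC$ is real analytic near $\overline\om$, satisfies $\CC_{ijkl}=\CC_{klij}=\CC_{jikl}$, and is strongly convex: $\CC A:A\geq\lambda_0|A|^2$ for symmetric $A$, with $\lambda_0>0$.

A \emph{defect} is a compact set $\Sigma\subset\om$, possibly empty, such that:
\begin{itemize}
\item $\om\setminus\Sigma$ is connected and is a finite union of Lipschitz domains;
\item there is a closed set $E\subset\der\Sigma$ of finite $(d-2)$-dimensional Hausdorff measure such that $\Sigma\setminus E$ is dense in $\Sigma$, and $\der\Sigma$ is a $C^\infty$ hypersurface near each point of $\der\Sigma\setminus E$.
\end{itemize}
The set $E$ accounts for tips, edges, kinks and branchings. When $d=2$, a defect is \emph{regular} if it is a finite disjoint union of compact embedded $C^\infty$ arcs (cracks) and closures of $C^\infty$ Jordan domains (cavities).

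A \emph{load} is a field $\psi\in C^\infty(\der\om;\RR^d)$ orthogonal in $L^2(\der\om)$ to the infinitesimal rigid motions. Problem \eqref{direct} means that $u\in H^1(\om\setminus\Sigma;\RR^d)$ and
\[
\int_{\om\setminus\Sigma}\sigma:\nabla v\,dx=\int_{\der\om}\psi\cdot v
\quad\mbox{for all }v\in H^1(\om\setminus\Sigma;\RR^d),\qquad \sigma=\CC\nabhat u .
\]
By Korn's inequality, $u$ exists and is unique up to a rigid motion. It is real analytic in $\om\setminus\Sigma$, and smooth up to $\der\om$ and up to each face of $\der\Sigma\setminus E$.

We use loads $\psi_1,\dots,\psi_N$ such that
\begin{equation}\label{span}
\psi_1(x),\dots,\psi_N(x)\ \mbox{ span }\RR^d\ \mbox{ for every }x\in\der\om .
\end{equation}
Two defects \emph{give the same measurements} if, for each of these loads, the two displacements agree on $\Gamma$ up to a rigid motion.

If $d=2$ and $\CC$ is constant, the quartic form
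\[
L(\xi)=\CC^{-1}(\xi^\perp\otimes\xi^\perp):(\xi^\perp\otimes\xi^\perp)
\]
is positive definite. Let $\mu_1,\mu_2$ be the roots of $L(1,\mu)$ in the upper half plane, and set
\[
\kappa(\CC)=\frac{|\mu_1-\mu_2|^2}{\im\mu_1\,\im\mu_2}.
\]
This number is invariant under real linear changes of variables. For an isotropic tensor, $\mu_1=\mu_2=i$.

\begin{teo}\label{planar}
Let $d=2$, let $\CC$ be constant, and let $\psi_1,\dots,\psi_N$ be linearly independent loads satisfying \eqref{span}. Assume one of the following:
\begin{itemize}
\item[(a)] $\CC$ is isotropic and $N\geq2$;
\item[(b)] $\kappa(\CC)$ is transcendental and $N\geq N_0$, where $N_0$ is an absolute constant.
\end{itemize}
Then two regular defects which give the same measurements coincide.
\end{teo}

The level sets of $\kappa$ have measure zero, so (b) applies to almost every tensor. The constant $N_0$ comes from a general bound on zeros of linear recurrences and is very large.

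\begin{teo}\label{general}
Let $d\geq2$ and let the loads satisfy \eqref{span}. Let $\Sigma_1,\Sigma_2$ be defects with
\begin{equation}\label{top}
H_1(S^d\setminus\Sigma_i;\mathbb Z_2)=0,\qquad i=1,2,
\end{equation}
where $S^d=\RR^d\cup\{\infty\}$. If they give the same measurements, then $\Sigma_1=\Sigma_2$.
\end{teo}

By Alexander duality, \eqref{top} holds in the plane for connected defects, which may be kinked or branched. In space it holds for any finite disjoint union of embedded discs and balls.

\begin{rem}\rm
Condition \eqref{span} can always be met with $N=d$. In the plane, take the uniform shears $\psi_1=(\nu_1,-\nu_2)$ and $\psi_2=(\nu_2,\nu_1)$. In general, let $A(t)$ be a periodic curve in $SO(d)$ with mean zero. For even $d$ take $e^{tJ}$ with $J$ skew and $J^2=-I$; for odd $d$ multiply two such rotations, with orthogonal fixed axes and frequencies $1$ and $2$. If $f$ is a Morse function on $\der\om$, the columns of $A(kf)$ tend weakly to zero as $k\to\infty$. Their projections on the rigid motions thus tend to zero uniformly, and subtracting these gives $d$ loads satisfying \eqref{span}. One may also simply use the $d(d+1)/2$ uniform stresses.
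\end{rem}

We do not know whether \eqref{top} can be dropped for $d\geq3$, or whether the condition on $\kappa$ is needed in Theorem \ref{planar}.

\section{Proof of Theorem \ref{general}}

\subsection{Preliminary lemmas}

Given a defect $\Sigma$, let $\sigma_j$ be the stress produced by $\psi_j$. A nonempty smooth hypersurface $S\subset\om\setminus\Sigma$, however small, is called \emph{invisible} for $\Sigma$ if $\sigma_jn=0$ on $S$ for all $j$. The first lemma is the usual reduction, as in \cite{FV}.

\begin{lm}\label{reduction}
If two different defects give the same measurements, then one of them has an invisible hypersurface.
\end{lm}

\begin{proof}
We may assume $\Sigma_2\not\subset\Sigma_1$. Let $G$ be the component of $\om\setminus(\Sigma_1\cup\Sigma_2)$ adjacent to $\der\om$. For each load, the difference of the two displacements, corrected by a rigid motion, has zero Cauchy data on $\Gamma$. Its extension by zero across $\Gamma$ is a weak solution, hence analytic. So the two stresses agree in $G$.

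Let $E_2$ be the singular set of $\Sigma_2$. The open set $\om\setminus(\Sigma_1\cup E_2)$ is connected, contains $G$, and meets $\Sigma_2$. It therefore contains a point of $\der G$, necessarily on $\der\Sigma_2$. Near this point, $\der\Sigma_2$ is a smooth hypersurface $S$ disjoint from $\Sigma_1$, and one side of $S$ lies in $G$. The boundary condition on that face of $\Sigma_2$ shows that $S$ is invisible for $\Sigma_1$.
\end{proof}

The second lemma says that an unloaded piece cannot be cut out of the body.

\begin{lm}\label{cut}
Let $\sigma$ be the stress produced by a load $\psi\neq0$. There is no nonempty open set $R\subset\om\setminus\Sigma$, at positive distance from $\der\om$, such that $\dive(\mathbf 1_R\sigma)=0$ in the sense of distributions in $\om\setminus\Sigma$.
\end{lm}

\begin{proof}
Suppose that $R$ is such a set. Let $v\in H^1(\om\setminus\Sigma;\RR^d)$ be bounded and vanish near $E$. Put $\rho=\operatorname{dist}(\cdot,\Sigma)$ and $\eta_\epsilon=\min\{1,(\rho/\epsilon-1)_+\}$. Then $\int_R\sigma:\nabla(\eta_\epsilon v)=0$. On the support of $v$ the boundary condition gives $\sigma\nabla\rho=O(\rho)$, so $\int|\sigma\nabla\eta_\epsilon||v|\to0$. Hence $\int_R\sigma:\nabla v=0$.

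Such functions $v$ are dense in $H^1(\om\setminus\Sigma;\RR^d)$, because $E$ has zero capacity. We may thus take $v=u$, and we get $\sigma=0$ in $R$. By analyticity $\sigma=0$ in $\om\setminus\Sigma$, so $\psi=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{general}}

By Lemma \ref{reduction}, it is enough to show that a defect $\Sigma$ satisfying \eqref{top} has no invisible hypersurface. Suppose that $S$ is one.

Regard the columns of $\sigma_1,\dots,\sigma_N$ as analytic vector fields on $\om\setminus\Sigma$. Since the stresses are symmetric, these fields are divergence free and tangent to $S$. Let $X$ be the set of points at which the Lie algebra that they generate does not span $\RR^d$. It is the common zero set of a family of analytic determinants. Locally finitely many of them suffice, since the ring of functions analytic near a compact cube is Noetherian \cite{Fr}. So $X$ is a closed analytic subset of $\om\setminus\Sigma$.

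Brackets of fields tangent to $S$ are tangent to $S$, hence $S\subset X$. On the other hand $\sigma_j\nu=\psi_j$, so by \eqref{span} the set $X$ avoids a collar of $\der\om$. Thus $X$ has dimension $d-1$ and is closed in $M=S^d\setminus\Sigma$.

A real analytic set has a mod $2$ fundamental class in homology with closed supports \cite{BH}. If $M\setminus X$ were connected, there would be a loop in $M$ crossing $X$ exactly once, transversally, at a regular point of dimension $d-1$. This loop would be nonzero in $H_1(M;\mathbb Z_2)$, contrary to \eqref{top}. Hence $M\setminus X$ has a component $R$ disjoint from the connected set formed by $S^d\setminus\om$ and the collar.

The rank of a Lie algebra of analytic vector fields is constant along the trajectories of these fields \cite{Na}. So $X$, and therefore $R$, is invariant under the local flow of each column $b$. This gives $\dive(\mathbf 1_Rb)=b\cdot\nabla\mathbf 1_R=0$. Thus $\dive(\mathbf 1_R\sigma_j)=0$ for all $j$, which contradicts Lemma \ref{cut}. \qed

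\section{Properties of the Airy function near a crack}

From now on $d=2$, the coordinates are $(x,y)$, and $\Sigma$ is regular. The tensor $\CC$ is constant, and it is either isotropic or has $\mu_1\ne\mu_2$. We say that a function is \emph{clamped} on a set if it vanishes there together with its gradient.

The stress, extended by zero, is divergence free in the simply connected domain $\om$. It therefore has an Airy function $\Psi\in H^2(\om)$, unique up to an affine function:
\[
\sigma=\begin{pmatrix}\Psi_{yy}&-\Psi_{xy}\\-\Psi_{xy}&\Psi_{xx}\end{pmatrix},
\qquad L(\der)\Psi=0\ \mbox{ in }\om\setminus\Sigma .
\]
An arc is traction free exactly when $\Psi$ minus an affine function is clamped on it. On a crack this affine function is the same for both faces, since $\Psi\in H^2(\om)$.

We recall the classical complex representation \cite{Mu,Ti}. In a simply connected subdomain of $\om\setminus\Sigma$ we have $\Psi=2\re F$, where
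\begin{equation}\label{rep}
F=F_1(z_1)+F_2(z_2)\quad\mbox{or}\quad F=\bar z\varphi(z)+\chi(z)
\end{equation}
in the anisotropic and in the isotropic case respectively. Here $z_\alpha=x+\mu_\alpha y$, $z=x+iy$, and $F_\alpha,\varphi,\chi$ are holomorphic. In both cases
\begin{equation}\label{Lplus}
(\der_y-\mu_1\der_x)(\der_y-\mu_2\der_x)F=0,
\end{equation}
and, for a constant complex matrix $\mathbf A$,
\begin{equation}\label{disp}
u=\re(\mathbf A\nabla F)+\mbox{a rigid motion}.
\end{equation}

\subsection{Asymptotic expansion}

Place the origin at a point of $\der\Sigma$. If it is the tip of a crack, set $p=2$ and let $\cN$ be a small disc minus the crack. Otherwise set $p=1$ and let $\cN$ be a component of a small disc minus $\Sigma$. The two boundary arcs of $\cN$ issuing from $0$ are its \emph{faces}. Let $\cH_\lambda$ be the space of real parts of
\[
c_1z_1^{\lambda+1}+c_2z_2^{\lambda+1},\quad\mbox{respectively}\quad c_1\bar zz^\lambda+c_2z^{\lambda+1},
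\]
with complex $c_1,c_2$.

\begin{prop}\label{expansion}
Let $\Psi\in H^2(\cN)$ be a nonzero solution of $L(\der)\Psi=0$, clamped on the faces. Then $F_\alpha'$ (respectively $\varphi$ and $\chi'$) are $C^\infty$ functions of $z_\alpha^{1/p}$ up to the boundary, near $0$. Consequently there is a termwise differentiable asymptotic expansion
\[
\Psi\sim\sum_{\lambda=1/p,\,2/p,\dots}H_\lambda,\qquad H_\lambda\in\cH_\lambda .
\]
The $H_\lambda$ are not all zero. The first nonzero one, called the leading term, is clamped on the rays tangent to the faces.
\end{prop}

For isotropic plates and $p=1$, the finiteness of the order of vanishing is contained in \cite{ARV}. We need it also at tips and for anisotropic media.

\begin{proof}
Boundary estimates for the Dirichlet problem on dyadic annuli give $|\nabla^k\Psi|\le C_k|z|^{1-k}$. The functions $F_\alpha'''$, respectively $\varphi''$, are linear combinations of third derivatives of $\Psi$. Hence $F'_\alpha$, $\varphi$ and $\chi'=\der_z\Psi-\bar\varphi-\bar z\varphi'$ are $O(|\log|z||)$, and their derivatives of order $k\geq1$ are $O(|z|^{-k})$.

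The map $z_\alpha^{1/p}$ sends $\cN$ onto one side of a $C^\infty$ curve through $0$. We flatten this curve and reflect. Recall that a smooth function on $\RR$ has an almost analytic extension, that is, a smooth extension whose $\bar\der$ derivative vanishes to infinite order on $\RR$.

Suppose first that $\mu_1\neq\mu_2$. Parametrize the two faces by a real variable $t$ so that both curves $t\mapsto z_\alpha^{1/p}$ are smooth and regular, with the domain on their left. Let $s_\alpha(\zeta)$ be almost analytic extensions of these curves. They are local diffeomorphisms. For $\im\zeta\geq0$ set
\[
Q=(Q_1,Q_2),\qquad Q_\alpha(\zeta)=F_\alpha'(s_\alpha(\zeta)^p).
\]
The condition $\re\nabla F=0$ can be solved in the form $\overline Q=\mathbf BQ$ on $\RR\setminus\{0\}$, with a constant matrix $\mathbf B$. For $\im\zeta<0$ set $Q(\zeta)=\overline{\mathbf BQ(\bar\zeta)}$.

In the isotropic case we flatten by a conformal map, which is smooth up to the boundary. So $z=g(\zeta)=\zeta^pg_0(\zeta)$ with $g_0(0)\ne0$. Set $Q=\varphi\circ g$ for $\im\zeta\geq0$, and let $a$ be an almost analytic extension of the smooth function $(\bar g/g')|_\RR$. Note that $a(0)=0$. The condition $\der_z\Psi=0$ reads $\overline Q=-aQ'-\chi'\circ g$ on $\RR\setminus\{0\}$. For $\im\zeta<0$ set
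\begin{equation}\label{refl}
Q(\zeta)=-\overline{(aQ'+\chi'\circ g)(\bar\zeta)}.
\end{equation}

In both cases $Q$ is continuous off $0$ and is $O(|\log|\zeta||)$. In each half plane, $\bar\der Q$ is a sum of products of a function vanishing to infinite order on $\RR$ and a function whose derivatives grow at most like powers of $1/|\zeta|$. Thus $\bar\der Q$ is $C^\infty$ near $0$, the singularity at $0$ is removable, and $Q$ is $C^\infty$. This gives the stated regularity; for $\chi'$ use \eqref{refl}. The expansion follows from Taylor's formula. The boundary conditions remove its affine part and show that its first nonzero term is clamped on the tangent rays.

Suppose that all $H_\lambda$ vanish. A homogeneous term in the expansion of $F$ with zero real part is a polynomial of degree at most two, as is seen by taking third derivatives. Subtracting these terms from $F$ does not change $\Psi$, and afterwards $Q$ vanishes to infinite order at $0$. By construction $Q$ satisfies the hypotheses of Lemma \ref{ucp}, so $Q=0$ near $0$. Then $\nabla F=0$, and $\Psi=0$, a contradiction.
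\end{proof}

\subsection{Homogeneous solutions in a wedge}

For a sector $W$ with vertex $0$ and opening in $(0,\pi)$, let $\cH_\lambda(W)$ consist of the elements of $\cH_\lambda$ which are clamped on both sides of $W$. Define
\[
\mathfrak n(\CC)=\sup_W\ \sum_{\lambda=\frac12,1,\frac32,\dots}\dim\cH_\lambda(W).
\]

\begin{prop}\label{count}
If $\CC$ is isotropic, then $\mathfrak n(\CC)\leq1$. If $\kappa(\CC)$ is transcendental, then $\mathfrak n(\CC)<N_0$ for an absolute constant $N_0$.
\end{prop}

\begin{proof}
\emph{Isotropic case.} Let $W=\{0<\theta<\beta\}$ in polar coordinates. An element of $\cH_1$ clamped at $\theta=0$ is a multiple of $y^2$, so $\cH_1(W)=0$. For $\lambda\neq1$, the elements clamped at $\theta=0$ are the combinations of $r^{\lambda+1}f_1$ and $r^{\lambda+1}f_2$, where
\[
f_1=\sin\theta\sin\lambda\theta,\qquad f_2=\cos\theta\sin\lambda\theta-\lambda\sin\theta\cos\lambda\theta .
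\]
Their Wronskian is $\lambda^2\sin^2\theta-\sin^2\lambda\theta$. So $\cH_\lambda(W)\ne0$ implies Williams' equation \cite{Wi}
\begin{equation}\label{williams}
|\sin\lambda\beta|=\lambda\sin\beta .
\end{equation}
In that case $f_1(\beta)\neq0$ and the dimension is one. We must show that $\beta$ determines $\lambda$.

Equation \eqref{williams} fails for $\lambda=1/2$ and for integers $\lambda\geq2$. Hence $\lambda=k/2$ with $k\geq3$ odd. Put $t=2\cos(\beta/2)\in(0,2)$. Then $\sin(k\beta/2)/\sin(\beta/2)=P_k(t)$, where $P_k$ is a monic even polynomial of degree $k-1$ with integer coefficients and $P_k(0)=\pm1$. So $t$ is a root of
\[
2P_k(t)\pm kt .
\]
The $2$-adic Newton polygon of this polynomial has vertices $(0,1)$, $(1,0)$ and $(k-1,1)$. One root therefore has valuation $1$, and all the others have valuation $-1/(k-2)$. Some algebraic conjugate of $t$ has negative valuation. Otherwise $t$ would be rational with valuation $1$, and the rational root test would give $t=2$. This negative valuation determines $k$.

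\emph{Anisotropic case.} After a linear change of variables, $W$ is the first quadrant. Write $\mu_\alpha=\rho_\alpha e^{i\theta_\alpha}$ with $0<\theta_\alpha<\pi$, and set $t_\alpha=\mu_\alpha^\lambda$, $\mu_{\alpha+2}=\bar\mu_\alpha$, $t_{\alpha+2}=\bar t_\alpha$. If $\cH_\lambda(W)\ne0$, the matrix with rows $(1,\mu_j,t_j,\mu_jt_j)$, $1\leq j\leq4$, is singular. Up to sign, its determinant is
\[
(\mu_1-\mu_2)(\mu_3-\mu_4)(t_1-t_3)(t_2-t_4)-(\mu_1-\mu_3)(\mu_2-\mu_4)(t_1-t_2)(t_3-t_4).
\]
Thus $|t_1-t_2|^2=\kappa\im t_1\im t_2$. With $h=\log(\rho_1/\rho_2)$ and $\theta_\pm=\theta_1\pm\theta_2$, this reads
\begin{equation}\label{rec}
4\cosh\lambda h-(4+\kappa)\cos\lambda\theta_-+\kappa\cos\lambda\theta_+=0 .
\end{equation}
The left side is a linear combination of at most six geometric sequences in the integer $2\lambda$. By \cite[Theorem 1.2]{ESS}, the zero set of such a sequence is a union of at most $\exp(36^{18})$ single integers and infinite arithmetic progressions.

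Suppose that \eqref{rec} holds along a progression. Then $h=0$, by boundedness. Averaging along the progression shows that one of the two cosines has nonzero mean and so is constant. Then the other is constant too. Hence $\theta_1,\theta_2\in\pi\mathbb Q$, and $\kappa=(2-2\cos\theta_-)/(\sin\theta_1\sin\theta_2)$ is algebraic, which is excluded. As $\dim\cH_\lambda\leq4$, any $N_0>4\exp(36^{18})$ will do.
\end{proof}

The value $\lambda=3/2$ satisfies \eqref{williams} when $\cos(\beta/2)=1/4$. A single field can therefore have a traction-free line which leaves a tip at an angle, and the second load is needed to exclude this.

\section{The case of planar cracks}

\subsection{Traction-free curves which prolong a crack}

The wedge of opening $\pi$ has infinitely many homogeneous solutions, so Proposition \ref{count} gives no information about it. It is treated by the following result, which concerns a single load.

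\begin{prop}\label{tangent}
Let $0$ be the tip of a crack $K$ which is tangent there to the negative $x$-axis. Let $\Psi\neq0$ be an Airy function of $u$, clamped on $K$. Suppose that there are points $q_k\to0$ with $q_k/|q_k|\to(1,0)$, each lying on an arc in $\cN$ on which $\Psi$ is clamped. Then $u$ has no jump across $K$ near $0$.
\end{prop}

\begin{proof}
Let $H=2\re G\in\cH_\lambda$ be the leading term of $\Psi$, where $G$ is the corresponding term of $F$. It is clamped on both halves of the $x$-axis. On the positive half $\nabla G=x^\lambda w$ for a vector $w$, and $w\neq0$ by \eqref{Lplus}. Since $\re w=\re(e^{i\pi\lambda}w)=0$, the exponent $\lambda$ is an integer. So $H$ is a polynomial of degree $n=\lambda+1$, and
\[
H=c\,x^{n-m}y^m+O(y^{m+1}),\qquad c\in\RR\setminus\{0\},\quad m\in\{2,3\}.
\]
Indeed $m\geq4$ is impossible for a nonzero solution of a fourth order elliptic equation.

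\medskip
{\bf First step: the complex curve.}
We let $x,y$ be complex, with $x=re^{i\theta}$ on the Riemann surface of the logarithm, $|\theta|<3\pi/2$, $r$ small and $|y|<\delta r$ for a small fixed $\delta$. We extend $F$ by \eqref{rep}, reading $\bar z$ as $x-iy$, and set
\[
\Psi(x,y)=F(x,y)+\overline{F(\bar x,\bar y)} .
\]
Near $0$, the slit domain $z_\alpha(\cN)$ is given by $k_\alpha(\rho)-2\pi<\arg z_\alpha<k_\alpha(\rho)$, where $\rho=|z_\alpha|$, $k_\alpha(0)=\pi$ and $k_\alpha'$ is bounded. The function $\Psi$ is holomorphic on the set $\cO$ where $x+\mu_\alpha y$ and $\bar x+\mu_\alpha\bar y$, with arguments taken close to $\theta$ and $-\theta$, satisfy these inequalities. The expansion of Proposition \ref{expansion} remains valid on $\cO$. In particular
\begin{equation}\label{close}
\nabla^j(\Psi-H)=O(r^{n+1/2-j}),
\end{equation}
and all zeros of $\Psi$ in $\cO$ satisfy $y=o(r)$.

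Let $\cV\subset\cO$ be the set of points at which the germ of $\Psi$ has a repeated factor. It is a closed complex curve, and it contains the points $q_k$. At a point of $\cV$ write $\Psi=f^2g$, with $f$ vanishing at the point. By \eqref{close}, the Taylor form of order $m$ of $\Psi$ there is $x^{n-m}(c\,dy^m+o(1))$. Since $m\leq3$, we have $df\neq0$, and $g$ has no repeated factor. Moreover $df$ divides this form, because it divides the forms of order two and three of $f^2g$. So $\cV$ is locally a graph
\[
y=Y(x),\qquad Y=o(r),\quad Y'=o(1).
\]

For $|\theta|<\pi/2$, Rouch\'e's theorem shows that $\Psi(x,\cdot)$ has $m$ zeros, so at most one point of $\cV$ lies over $x$. The projection of $\cV$ is open, closed and nonempty in this sector. Hence $Y$ is defined on the whole sector. Continue $Y$ along each circle $|x|=r$, in both directions, until $(x,Y(x))$ leaves $\cO$. This defines $Y$ on
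\[
U=\{\theta^-(r)<\theta<\theta^+(r)\},\qquad \theta^\pm(r)=\pm\pi+o(1).
\]

Each inequality that can stop the continuation for $\theta>0$ has the form $\arg(x+\mu Y)-k(|x+\mu Y|)<0$, with $k'$ bounded. In the variables $(\log r,\theta)$ its left side has gradient $(0,1)+o(1)$. From any point of $U$ with $\theta>0$ we can therefore continue $Y$ down to the sector along all paths with $d\theta\leq-|d\log r|/10$. By the monodromy theorem, $U$ contains the resulting cone and $Y$ is holomorphic on it. The same holds for $\theta<0$. So $\theta^\pm$ are Lipschitz in $\log r$ with constant $1/10$, and in the variable $\sqrt x$ the set $U$ is a Lipschitz domain near $0$.

Set
\[
D(x)=\Psi_{yy}(x,Y(x)).
\]
Both $Y$ and $D$ are holomorphic in $U$ and continuous up to $\der U\setminus\{0\}$. At the point $(x,Y(x))$,
\begin{equation}\label{jet}
\Psi=0,\qquad\nabla\Psi=0,\qquad\nabla^2\Psi=D\,(dy+o(1)\,dx)^2 .
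\end{equation}
The last relation comes from differentiating the second along the graph. All three persist on $\der U$.

\medskip
{\bf Second step: the boundary values of $D$.}
Let $x\in\der U$, say with $\theta=\theta^+$; the other side is symmetric. Put $\omega=(x,Y(x))$. One of the inequalities defining $\cO$ is now an equality. So there is a real point $b\in K$ such that $\omega-b$ is a complex multiple of $(-\mu,1)$, with $\mu$ one of $\mu_\alpha,\bar\mu_\alpha$.

We claim that there is $\theta_0\in(0,\pi/2)$ such that every sequence $x\to0$ in $\der U$ has a subsequence along which one of the following holds:
\begin{itemize}
\item[(I)] $\omega=b$, and either $D=0$ or $\arg D^2\to0$;
\item[(II)] $m=3$, $D\neq0$, and $\arg D^2\to\pm\theta_0$.
\end{itemize}

For this step, divide lengths by $r$ and $\Psi$ by $r^n$, and rescale $D$ accordingly. Take real orthonormal coordinates $(\xi,\eta)$ centered at $b$, with the $\xi$-axis tangent to $K$; they are rotated by $O(r)$ from $(x,y)$. Then $s=|\omega-b|$ tends to zero and is comparable to $|\eta(\omega)|$.

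Let $A$ and $B$ be the cubic Taylor polynomials of $F$ at $b$ from the upper and from the lower face. The branch of $\Psi$ under consideration uses the upper face for $F(x,y)$ and the lower face for $F(\bar x,\bar y)$. Its cubic Taylor polynomial at $b$ is thus $P=A+\overline B$, where conjugation acts on the coefficients. Since $\Psi$ is clamped on both faces, the parts of degree at most two of $\re A$ and $\re B$ are multiples of $\eta^2$. Therefore
\begin{equation}\label{imag}
P(0)\mbox{ and }\nabla P(0)\mbox{ are purely imaginary}.
\end{equation}
For the same reason $P$ and $A-B$ have the same coefficients of $\xi^2$ and $\xi\eta$. Also $\im P=\im(A-B)$, and $A-B$ solves the elliptic equation \eqref{Lplus}. Hence
\begin{equation}\label{second}
|\im P_{\eta\eta}(0)|\leq C\big(|P_{\xi\xi}(0)|+|P_{\xi\eta}(0)|\big).
\end{equation}
Finally, apply Taylor's formula to each function in \eqref{rep} on its own side of $K$. It shows that, for $j\le3$, the derivatives of order $j$ of $P$ and of $\Psi$ at $\omega$ differ by $O(s^{4-j})$.

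Suppose first that $D\neq0$, $s=o(|D|)$ and $\arg D^2\to0$. This is always so when $m=2$, because then $D\to\pm2c$. If $s\neq0$ along a subsequence, \eqref{jet} shows that a further subsequence of $P(s\,\cdot)/(|D|s^2)$ converges to $\pm\frac12(\eta-\eta_0)^2$ with $\eta_0\neq0$. By \eqref{imag} both $\eta_0$ and $\eta_0^2$ are purely imaginary, which is absurd. So (I) holds.

Now let $m=3$ and $\epsilon=\max(s,|D|)$, which tends to zero. If $\epsilon=0$ we are in case (I). Otherwise, along a subsequence,
\[
\epsilon^{-3}P(\epsilon\,\cdot)\to c'(\eta-\eta_0)^2(\eta-\eta_1),\qquad
\frac{\eta(\omega)}\epsilon\to\eta_0,\qquad \frac D\epsilon\to2c'(\eta_0-\eta_1),
\]
where $c'=\pm c$ and $(\eta_0,\eta_1)\neq(0,0)$. The limit does not depend on $\xi$, so $2\eta_0+\eta_1$ is real by \eqref{second}. Write $\eta_0=a+iv$ and $\eta_1=e-2iv$ with real $a,v,e$. Then \eqref{imag} gives
\[
a^2+3v^2+2ae=0,\qquad (a^2-v^2)e+4av^2=0 .
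\]
If $a=0$, then $\eta_0=0$ and $\eta_1$ is real and nonzero. This is the situation of the previous paragraph, so (I) holds. If $a\neq0$, eliminating $e$ yields
\[
a^2=(3+2\sqrt3)\,v^2,\qquad \eta_0-\eta_1=\frac3{2a}\,(a^2+v^2+2iav).
\]
Thus (II) holds with $\theta_0=2\arctan\big(2|av|/(a^2+v^2)\big)$, which is a fixed number in $(0,\pi/2)$. The claim is proved.

\medskip
{\bf Third step: exclusion of {\rm(II)}.}
Suppose that (II) holds along some sequence, so that $m=3$ and $D\not\equiv0$. By the claim, $\re D^2\geq c_0|D|^2$ on $\der U$ near $0$, with $c_0>0$.

This prevents $D$ from vanishing to infinite order at $0$. To see it, map an upper half disc conformally onto a neighborhood of $0$ in $U$, sending $0$ to $0$ and the diameter into $\der U$. The map is H\"older continuous by the first step. So $D^2$ would become a holomorphic function $f$, continuous up to the diameter and vanishing to infinite order at $0$. For a small fixed $\rho$, Cauchy's theorem on the half disc of radius $\rho$ gives
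\[
c_0\int_{-\rho}^{\rho}|f(t)|\,t^{-2j}dt\leq\re\int_{-\rho}^{\rho}f(t)\,t^{-2j}dt\leq C\rho^{-2j}.
\]
Letting $j\to\infty$ we would get $f=0$ on an interval, and so $D\equiv0$.

There is therefore an $M_0$ with $|D|\geq r^{M_0}$ along a sequence in $U$ tending to $0$. Fix $M>2M_0$. Let $\widetilde\Psi$ be a partial sum of the expansion such that $\Psi-\widetilde\Psi$ and its derivatives up to order three are $O(r^M)$ on $\cO$. We have
\[
\widetilde\Psi(x,xt)=x^nh(\sqrt x,t),
\]
where $h$ is holomorphic near $(0,0)$ and $h(0,t)=ct^3+O(t^4)$. Let $t=T(\sqrt x)$ be the holomorphic solution of $h_{tt}=0$ with $T(0)=0$. Since $h_{ttt}=6c+o(1)$, at $t=Y(x)/x$ we have
\[
h_{tt}(\sqrt x,t)^2=12c\,\big(h_t(\sqrt x,t)-h_t(\sqrt x,T)\big)(1+o(1)).
\]
Here $x^{n-1}h_t(\sqrt x,t)=O(r^M)$ and $x^{n-2}h_{tt}(\sqrt x,t)=D+O(r^M)$. As $n\geq3$, it follows that
\[
D(x)^2=J(\sqrt x)(1+o(1))+O(r^M)
\]
with $J$ holomorphic near $0$. By the choice of $M$, the first term of $J$ dominates the remainder. So $D^2=\gamma x^{j/2}(1+o(1))$ on $\overline U$, for an integer $j$ and some $\gamma\neq0$.

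At the real points $q_k$ we have $x>0$ and $D$ is real, so $\gamma>0$. Then on $\der U$ the limits of $\arg D^2$ are multiples of $\pi/2$. This contradicts (II).

\medskip
{\bf Fourth step.}
It follows that $\omega=b$ for all small $r$. The point $b$ then has abscissa $-r$, so it runs over all of $K$ near $0$. By \eqref{jet}, $\nabla A+\nabla\overline B=0$ at $b$. The condition on the lower face gives $\nabla B+\nabla\overline B=0$ there. Hence $\nabla A=\nabla B$ at $b$. So $\nabla F$ has no jump across $K$ near $0$, and by \eqref{disp} neither has $u$.
\end{proof}

\subsection{Proof of Theorem \ref{planar}}

By Proposition \ref{count} we have $N>\mathfrak n(\CC)$ in both cases. By Lemma \ref{reduction}, it suffices to show that a regular defect $\Sigma$ has no invisible arc. Suppose that $S$ is one, and let $u_1,\dots,u_N$ be the displacements.

Replace each crack by the smallest subarc that contains the supports of the jumps of all the $u_j$, and delete it if all the jumps vanish. The jumps are continuous inside the arc, so this subarc is never a point. The new defect is regular, and the $u_j$ are still its solutions. We may therefore assume that
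\begin{equation}\label{open}
\mbox{in every neighborhood of every tip, some $u_j$ has a nonzero jump.}
\end{equation}

Choose the Airy functions $\Psi_j$ to be clamped on $S$. Let $Z$ be the set of nonisolated points of the proper analytic subset
\[
\{\Psi_j=0,\ \nabla\Psi_j=0,\ j=1,\dots,N\}
\]
of $\om\setminus\Sigma$. It is a locally finite graph containing $S$. An even, positive number of half branches meet at each of its points, as for any real analytic curve. Its arcs are invisible, so by \eqref{span} it avoids a collar of $\der\om$.

We show that $Z$ does not accumulate on $\Sigma$. Otherwise there are points $q_k\in Z$ converging to a point of $\der\Sigma$, which we take as the origin. We may assume that they lie in one domain $\cN$ and that their polar angles in $\cN$ converge. Each $\Psi_j$ minus an affine function is clamped on the faces of $\cN$. By Proposition \ref{expansion}, $\Psi_j$ is $C^1$ up to $0$, so this affine function is zero.

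No nontrivial combination of the $\Psi_j$ vanishes in $\cN$, because the loads are independent. By Proposition \ref{expansion} each such combination has a leading term, and so these leading terms span a space of dimension $N$. All of them are clamped on the rays tangent to the faces, and on the limiting ray $\ell$ of the points $q_k$. There are three cases.

(i) \emph{The ray $\ell$ is tangent to a face.} Let $r^{\lambda+1}f(\theta)$ be the leading term of $\Psi_1$. The function $\theta\mapsto|q_k|^{-\lambda-1}\Psi_1(|q_k|e^{i\theta})$ has a double zero on the face and another at $q_k$. Its difference from $f$ tends to zero in $C^3$. By Rolle's theorem $f$ has a zero of order four, so the leading term has zero Cauchy data on $\ell$. This is impossible.

(ii) \emph{The ray $\ell$ makes an angle in $(0,\pi)$ with a face.} Then $N\leq\mathfrak n(\CC)$, which is false.

(iii) \emph{The origin is a tip and $\ell$ prolongs the crack.} Then Proposition \ref{tangent} applies to every $u_j$ and contradicts \eqref{open}.

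Hence $Z$ is a compact subset of $\om\setminus\Sigma$. It is a finite graph without end points, so it contains a piecewise analytic Jordan curve. Let $R$ be the interior of this curve minus $\Sigma$. The curve is traction free, so $\dive(\mathbf 1_R\sigma_1)=0$ in $\om\setminus\Sigma$. This contradicts Lemma \ref{cut}. \qed

\appendix

\section{A unique continuation lemma}

Here $\zeta=x+iy$ with $x,y$ real, and $\der,\bar\der$ are the complex derivatives in $\zeta$.

\begin{lm}\label{ucp}
Let $Q=(Q_\alpha)$ be a $C^\infty$ vector function near $0$ which vanishes to infinite order at $0$. Assume that, for $y>0$, each $Q_\alpha$ is a holomorphic function of $s_\alpha(\zeta)$, where $s_\alpha$ is a local $C^\infty$ diffeomorphism and $\bar\der s_\alpha$ vanishes to infinite order on $\RR$. Assume also that
\begin{equation}\label{dbar}
|\bar\der Q(x+iy)|\leq C|y|^3\,|\der Q(x+i|y|)| .
\end{equation}
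Then $Q=0$ near $0$.
\end{lm}

\begin{proof}
For $\tau\geq1$ let $w=2\tau(|\zeta|-\log|\zeta|)$ and $\|h\|^2=\int|h|^2e^w$. Let $h$ be Lipschitz, supported in a small disc around $0$, and vanishing with its gradient to infinite order at $0$. Integration by parts gives the standard Carleman inequality $\int|h|^2\Delta w\,e^w\leq4\|\bar\der h\|^2$, and $\Delta w=2\tau/|\zeta|$.

The Laplacian in the variable $s_\alpha$ differs from $|\der s_\alpha|^{-2}\Delta$ by an operator whose coefficients vanish to infinite order at $0$. So the same inequality can be used in that variable, and
\begin{equation}\label{carleman}
\|h\|\leq C\tau^{-1/2}\|\bar\der h\|,\qquad \|h\|\leq C\tau^{-1/2}\|\der_{\bar s_\alpha}h\| .
\end{equation}
The functions $\der(e^{w/2}h)$ and $\bar\der(e^{w/2}h)$ have equal $L^2$ norms, and $|\bar\der h|\leq\frac12|\der h|+C|\der_{\bar s_\alpha}h|$. Hence
\begin{equation}\label{grad}
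\|\der h\|\leq C\|\der_{\bar s_\alpha}h\|+C\tau\|h/\zeta\| .
\end{equation}

Let $\vartheta$ be a radial cutoff, equal to $1$ for $|\zeta|\leq\rho$ and supported in $|\zeta|<2\rho$, with $\rho$ small. Let $\Lambda$ be the value of $e^{w/2}$ on $|\zeta|=\rho$. Since $w$ decreases with $|\zeta|$, all terms containing $\nabla\vartheta$ are $O(\Lambda)$. Set
\[
a_0=\|\vartheta Q\|,\qquad a_k=\|\vartheta y_+^kQ\|\quad(k=1,2),\qquad b=\|\vartheta y_+^3\der Q\| .
\]
The second inequality in \eqref{carleman}, applied to $\vartheta y_+^kQ_\alpha$, gives $a_k\leq C\tau^{-1/2}(a_{k-1}+\Lambda)$. Thus $a_2\leq C(\tau^{-1}a_0+\Lambda)$. Applying \eqref{grad} to $\vartheta y_+^3Q_\alpha$, we obtain
\[
b\leq C(\tau a_2+\Lambda)\leq C(a_0+\tau\Lambda).
\]
The weight and the cutoff are even in $y$, so \eqref{dbar} and the first inequality in \eqref{carleman} give $a_0\leq C\tau^{-1/2}(b+\Lambda)$. For large $\tau$ we conclude that $a_0\leq C\tau^{1/2}\Lambda$. On every disc $|\zeta|\leq\rho'$ with $\rho'<\rho$, the ratio $e^{w/2}/\Lambda$ grows exponentially in $\tau$. Therefore $Q=0$ for $|\zeta|<\rho$.
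\end{proof}

\end{document}
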